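\documentclass[11pt, twoside, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\ls{\lesssim}
\def\pv{\mathrm{p.\,v.}}
\def\dd{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the $L^p$ Boundedness of Hilbert Transforms
along Variable Plane Curves
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B20; Secondary 42B25.
\endgraf {\it Key words and phrases.} Hilbert transform, Carleson operator,
square function, Rosenthal inequality, flat curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

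\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad Let $p\in(1,\infty)$. Yu and Li showed that, under
four conditions on a convex function $\gamma$, the Hilbert transform along
$(t,u(x_1)\gamma(t))$ and the associated Carleson operator are bounded on
$L^p$, uniformly in the measurable function $u$. This paper gives a short proof
of both results. Shifted maximal operators are replaced by an elementary square
function inequality, and the oscillatory integral is estimated by one
integration by parts. Only one of the four conditions, namely
$|(\gamma''/\gamma')'(t)|\gtrsim t^{-2}$, is needed. In particular, $\gamma$ may
be infinitely flat at the origin or grow exponentially.}
\end{minipage}
\end{center}

\section{Introduction}

Given a measurable function $u:\rr\to\rr$ and a curve $\gamma:\rr\to\rr$,
consider the \emph{Hilbert transform}
$$H_{u,\gamma}f(x_1,x_2):=\pv\int_{-\infty}^\infty
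f(x_1-t,x_2-u(x_1)\gamma(t))\,\frac{\mathrm{d}t}{t},
\quad\forall\,(x_1,x_2)\in\rr^2,$$
and the \emph{Carleson operator}
$$\mathcal C_{u,\gamma}f(x):=\pv\int_{-\infty}^\infty
e^{iu(x)\gamma(t)}f(x-t)\,\frac{\mathrm{d}t}{t},\quad\forall\,x\in\rr.$$
Both are defined at first for Schwartz functions, and the estimates below
extend them to $L^p$ by density. Our aim is a simple proof of the following two
theorems, which contain Theorems 1.1 and 1.2 of Yu and Li \cite{YL}.

\begin{theorem}\label{t1}
Let $u:\rr\to\rr$ be measurable. Let $\gamma\in C(\rr)$ be odd or even, with
$\gamma(0)=0$. Assume that, on $(0,\infty)$, $\gamma$ is convex and of class
$C^3$, $\gamma'>0$ and, for some $C_0>0$,
\begin{equation}\label{curv}
\left|\left(\frac{\gamma''}{\gamma'}\right)'(t)\right|\ge\frac{C_0}{t^2},
\quad\forall\,t\in(0,\infty).
\end{equation}
Then, for every $p\in(1,\infty)$,
$$\|H_{u,\gamma}f\|_{L^p(\rr^2)}\le C\|f\|_{L^p(\rr^2)},
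\quad\forall\,f\in L^p(\rr^2),$$
where $C$ depends only on $p$ and $C_0$.
\end{theorem}

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1}, for every $p\in(1,\infty)$,
$$\|\mathcal C_{u,\gamma}f\|_{L^p(\rr)}\le C\|f\|_{L^p(\rr)},
\quad\forall\,f\in L^p(\rr),$$
where $C$ depends only on $p$ and $C_0$.
\end{theorem}

In what follows, $X\ls Y$ means $X\le CY$ with $C$ depending only on $C_0$ and
the Lebesgue exponents involved, and $X\approx Y$ means $X\ls Y\ls X$. We
abbreviate the $L^p$ norm to $\|\cdot\|_p$.

\begin{remark}
In \cite{YL}, $\gamma\in C^3(\rr)$ is odd or even, convex on $(0,\infty)$, and
$\gamma(0)=\gamma'(0)=0$. Four further conditions are imposed on $(0,\infty)$:
\begin{enumerate}
\item[(i)] $\gamma'(2t)/\gamma'(t)$ is decreasing and bounded;
\item[(ii)] $t\gamma''(t)/\gamma'(t)$ is bounded;
\item[(iii)] \eqref{curv} holds;
\item[(iv)] $\gamma'''/\gamma''$ is strictly monotone or constant.
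\end{enumerate}
These quotients presuppose $\gamma'>0$. Theorems \ref{t1} and \ref{t2} therefore
give the results of \cite{YL} in full, and show that (i), (ii) and (iv) can be
dropped. For example, the odd or even extensions of
$$\int_0^t\tau e^{-1/\tau}\dd\tau\qquad\text{and}\qquad
\int_0^t\tau e^{\tau}\dd\tau$$
satisfy \eqref{curv} with $C_0=1$, but neither (i) nor (ii).
\end{remark}

\begin{remark}\label{r2}
We keep the outline used by Guo, Hickman, Lie and Roos \cite{GHLR} and by Yu and
Li \cite{YL}. After a Littlewood--Paley decomposition in $x_2$, the part where
the phase is bounded is compared with a truncated Hilbert transform. For the
part where the phase has size $2^k$, an $L^2$ bound decaying exponentially in
$k$ is interpolated with an $L^p$ bound growing polynomially in $k$. These two
bounds carry the difficulty, and we simplify both.

For the $L^p$ bound, \cite{GHLR,YL} cover the curve by small rectangles and
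apply a vector-valued inequality for shifted maximal operators. For a general
$\gamma$ this is delicate, because the rectangles and the shifts vary with both
$x_1$ and the frequency. Here the curve is not discretized and no shifted
operator appears. For $p>2$, Lemma \ref{ros} bounds the square function by two
quantities which are insensitive to the translation by $u(x_1)\gamma(t)$.
Minkowski's inequality then removes the curve from both. The same argument
applies to the adjoint, which settles $p<2$.

For the $L^2$ bound we use, as \cite{YL} does, the $TT^*$ method of Stein and
Wainger \cite{SW}. In \cite{YL}, the resulting phase $Q$ is treated by separating
two cases, bounding $(Q',Q'')$ from below through a $2\times2$ matrix, and
counting the intervals on which $Q'$ is large. We only factor
$Q'=a\gamma'\cdot(1-\rho)$ and observe that \eqref{curv} makes $\rho$ monotone.
\end{remark}

\begin{remark}
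Lemma \ref{ros} is a Fourier analogue of the Burkholder--Rosenthal inequality for
martingales \cite{Bu}. Its proof splits a sum of squares into low and high
frequencies, as in the high-low method of Guth, Maldague and Wang \cite{GMW}.
The principle that bounds for single frequency bands can be combined at a
logarithmic cost goes back to Carbery \cite{Ca} and Seeger \cite{Se}; see also
\cite{PRS}. None of these results is invoked below. We use only interpolation
and the classical inequalities recalled at the start of Sections \ref{s21}
and \ref{s3}.
\end{remark}

Let us place the theorems among earlier results. For constant $u$,
$H_{u,\gamma}$ is the Hilbert transform along a fixed convex curve; see, for
instance, \cite{CCC}. Carbery, Wainger and Wright \cite{CWW} proved $L^p$ bounds
for $u(x_1)=x_1$ when $t\gamma''(t)/\gamma'(t)$ is decreasing and has a positive
lower bound. Differentiating this quotient shows that their assumption implies
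\eqref{curv}. For polynomial $u$, $L^2$ bounds are due to Bennett \cite{Be} under
the same assumption, to Chen and Zhu \cite{CZ} when
$(\gamma''/\gamma')'(t)\le-C_0t^{-2}$, and to Li and Yu \cite{LY} under
conditions which do not imply \eqref{curv}. These papers allow flat curves, and
they already exploit the monotonicity of $\gamma''/\gamma'$.

For measurable $u$, Bateman and Thiele \cite{BT} treated $\gamma(t)=t$ and
$p>3/2$; the reduction to a square function in $x_2$ comes from their work.
Homogeneous curves of degree $\alpha\in(0,\infty)\setminus\{1\}$ were treated in
\cite{GHLR}. After \cite{YL}, Lie \cite{Lie} obtained $L^p$ bounds for a large
class of non-flat curves $\gamma(x_1,t)$, not necessarily of product form, by
means of Gabor frames and shifted square functions. Wan \cite{Wan} handled sums
of two powers with a variant of the shifted maximal operator. As for
$\mathcal C_{u,\gamma}$, integer powers $t^d$, $d\ge2$, are covered by
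\cite{SW} and fractional powers by Guo \cite{Guo}.

Section \ref{s2} contains the $L^2$ decay estimate and the proof of Theorem
\ref{t2}. In Section \ref{s31} we prove the $L^p$ bound with linear growth in
$k$, and in Section \ref{s32} we deduce Theorem \ref{t1}.

\section{Proof of Theorem \ref{t2}}\label{s2}

\subsection{Some lemmas}\label{s21}

Recall that the maximal operators
$$Mg(x):=\sup_{r>0}\frac1{2r}\int_{-r}^r|g(x-t)|\dd t,\qquad
\mathcal H^*g(x):=\sup_{0<\varepsilon<r<\infty}
\left|\int_{\varepsilon<|t|<r}g(x-t)\,\frac{\mathrm{d}t}{t}\right|$$
are bounded on $L^p(\rr)$ for $p\in(1,\infty)$.

Since $\gamma$ is convex and $\gamma(0)=0$,
\begin{equation}\label{conv}
\gamma(t)/t\ \text{ is nondecreasing}\quad\text{and}\quad
t\gamma'(t)\ge\gamma(t)>0\quad\text{on }(0,\infty).
\end{equation}
For $a\ne0$, let $r(a)$ be the positive solution of $|a|\gamma(r)=2$, and let
$r(0):=\infty$. Put
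$$E(a):=\{t\in\rr:\ 1<|a\gamma(t)|\le2\}.$$
Then $E(0)$ is empty. For $a\neq0$, $E(a)\cap(0,\infty)$ is an interval, which is
contained in $(r(a)/2,r(a)]$ by \eqref{conv}. For every $a\in\rr$ we have the
disjoint union
\begin{equation}\label{part}
\rr=\{t\in\rr:\ |t|\le r(a)\}\cup\bigcup_{k\ge1}E(2^{-k}a).
\end{equation}

\begin{lemma}\label{max}
For all $a,x\in\rr$ and all locally integrable $g$,
$$\int_{E(a)}|g(x-t)|\,\frac{\mathrm{d}t}{|t|}
\le\int_{|t|\le r(a)}|a\gamma(t)|\,|g(x-t)|\,\frac{\mathrm{d}t}{|t|}
\le4Mg(x).$$
\end{lemma}

\begin{proof}
We may assume $a\ne0$. The first inequality follows from the definition of
$E(a)$. For the second, \eqref{conv} gives $|a\gamma(t)/t|\le2/r(a)$ when
$0<|t|\le r(a)$.
\end{proof}

\begin{lemma}\label{ibp}
Let $Q$, $F$ and $G$ be real $C^1$ functions on a compact interval $J$, with $F$
and $G$ monotone. Then
$$\left|\int_Je^{iQ}Q'FG\dd t\right|\le6\sup_J|F|\,\sup_J|G|.$$
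\end{lemma}

\begin{proof}
Integrate by parts, and use $\int_J|F'|\le2\sup_J|F|$ and
$\int_J|G'|\le2\sup_J|G|$.
\end{proof}

\subsection{$L^p(\rr)$ estimate for $\mathcal C_{u,\gamma}$}

For a measurable $v:\rr\to\rr$ and $\lambda\ge1$, the part of
$\mathcal C_{v,\gamma}$ on which the phase has size $\lambda$ is
$$S_{v,\lambda}g(x):=\int_{E(v(x)/\lambda)}e^{iv(x)\gamma(t)}g(x-t)\,
\frac{\mathrm{d}t}{t}.$$

\begin{proof}[Proof of Theorem \ref{t2}]
Split the integral by \eqref{part} with $a=u(x)$. Since
$|e^{i\theta}-1|\le|\theta|$, Lemma \ref{max} gives
$$|\mathcal C_{u,\gamma}f|\le\mathcal H^*f+4Mf+\sum_{k\ge1}|S_{u,2^k}f|
\qquad\text{and}\qquad|S_{u,2^k}f|\le4Mf.$$
Thus the $S_{u,2^k}$ are uniformly bounded on $L^q(\rr)$ for each
$q\in(1,\infty)$. Interpolation with Proposition \ref{decay} below yields
$\|S_{u,2^k}f\|_p\ls2^{-\delta k}\|f\|_p$ for some $\delta=\delta(p)>0$, and we
can sum in $k$.
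\end{proof}

\begin{proposition}\label{decay}
For every measurable $v:\rr\to\rr$ and every $\lambda\ge1$,
$$\|S_{v,\lambda}g\|_2\ls\lambda^{-1/4}\|g\|_2,\quad\forall\,g\in L^2(\rr).$$
\end{proposition}

\begin{proof}
Let $S$ be the part of $S_{v,\lambda}$ with $t>0$. Since $\gamma$ is odd or even,
the reflection $x\mapsto-x$ turns the other part, up to sign, into an operator
of the same form, with $\pm v(-x)$ in place of $v(x)$. So it suffices to
estimate $S$. Let $K(x,z)$ be the kernel of $SS^*$; Lemma \ref{max} justifies
the uses of Fubini's theorem below.

Fix $x<z$, and put $a:=v(x)$, $b:=v(z)$ and $s:=z-x$. Then
$$K(x,z)=\int_Je^{iQ(t)}\frac{\mathrm{d}t}{t(t+s)},\qquad
Q(t):=a\gamma(t)-b\gamma(t+s),$$
where $J$ is the interval $\{t>0:\ t\in E(a/\lambda),\ t+s\in E(b/\lambda)\}$.
Suppose $J\neq\emptyset$, so that $ab\ne0$. The number $R:=r(b/\lambda)$ depends
on $z$ but not on $x$. We have $s<R$ and, by \eqref{conv},
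\begin{equation}\label{size}
t+s\ge R/2,\qquad|a|t\gamma'(t)\ge|a|\gamma(t)\ge\lambda,
\quad\forall\,t\in J.
\end{equation}
Write
$$Q'(t)=a\gamma'(t)[1-\rho(t)],\qquad
\rho(t):=\frac{b\gamma'(t+s)}{a\gamma'(t)}.$$
By \eqref{curv}, the continuous function $(\gamma''/\gamma')'$ has constant sign,
and hence
\begin{equation}\label{rho}
\left|\frac{\rho'(t)}{\rho(t)}\right|
=\left|\int_t^{t+s}\left(\frac{\gamma''}{\gamma'}\right)'(\tau)\dd\tau\right|
\ge\frac{C_0s}{t(t+s)}.
\end{equation}
In particular, $\rho'$ never vanishes, so $\rho$ is monotone.

Let $\varepsilon:=\frac12(\frac{s}{\lambda R})^{1/2}\le\frac12$. The set
$J_0:=\{t\in J:\ |1-\rho(t)|<\varepsilon\}$ is an interval, possibly empty, on
which $\rho>1/2$. By \eqref{rho},
$$\int_{J_0}\frac{\mathrm{d}t}{t(t+s)}\le\frac2{C_0s}\int_{J_0}|\rho'(t)|\dd t
\le\frac{4\varepsilon}{C_0s}.$$
The set $J\setminus J_0$ consists of at most two intervals. On the closure of
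each we have $\frac1{t(t+s)}=Q'FG$, where
$$F(t):=\frac1{1-\rho(t)}\qquad\text{and}\qquad
G(t):=\frac1{at(t+s)\gamma'(t)}$$
are monotone, $|F|\le1/\varepsilon$, and $|G|\le2/(\lambda R)$ by \eqref{size}.
Lemma \ref{ibp} now gives
$$|K(x,z)|\le\frac{4\varepsilon}{C_0s}+\frac{24}{\varepsilon\lambda R}
\ls(\lambda Rs)^{-1/2}.$$
Splitting $(0,R)$ dyadically, we obtain
$$\int_{x<z}|K(x,z)g(x)|\dd x
\ls\int_0^R\frac{|g(z-s)|}{(\lambda Rs)^{1/2}}\dd s\ls\lambda^{-1/2}Mg(z)$$
if $v(z)\neq0$, while the left side vanishes if $v(z)=0$. Since
$|K(x,z)|=|K(z,x)|$, it follows that
$$\|S^*g\|_2^2\le2\iint_{x<z}|K(x,z)g(x)g(z)|\dd x\dd z
\ls\lambda^{-1/2}\|Mg\|_2\|g\|_2\ls\lambda^{-1/2}\|g\|_2^2.$$
As $S$ and $S^*$ have the same norm, the proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $\eta$ be the frequency variable of $x_2$. Fix a real, even, smooth function
$\varphi$ which is supported in $[-2,2]$ and equals $1$ near $[-1,1]$. For
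$l\in\zz$, let $P_{\le l}$ be the Fourier multiplier with symbol
$\varphi(2^{-l}\eta)$, and let $P_l:=P_{\le l}-P_{\le l-1}$. The symbol of $P_l$
is supported in $\{2^{l-1}\le|\eta|\le2^{l+1}\}$, so $P_l=P_{\le l+1}P_l$. A
subscript $1$ or $2$ on $M$, $\mathcal H^*$ or a convolution indicates the
variable in which it acts. We write
$$\|\{f_l\}\|_{L^p(\ell^2)}:=\Big\|\Big(\sum_l|f_l|^2\Big)^{1/2}\Big\|_p.$$
The following facts are classical for $p\in(1,\infty)$; see \cite{FS} and
\cite[Chapters 5 and 6]{Gr}.
\begin{enumerate}
\item[(LP)] The Littlewood--Paley inequality
$\|\{P_lf\}\|_{L^p(\ell^2)}\approx\|f\|_p$ holds for $f\in L^p$, and so does its
dual form $\|\sum_lP_lf_l\|_p\ls\|\{f_l\}\|_{L^p(\ell^2)}$. Both hold on each
vertical line, and hence on $\rr^2$.
\item[(FS)] The operator $M$, applied to each component, is bounded on
$L^p(\rr;\ell^2)$. So is $\mathcal H^*$, by Cotlar's inequality and the
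$\ell^2$-valued bound for the Hilbert transform. Hence $M_1$, $M_2$ and
$\mathcal H_1^*$ are bounded on $L^p(\rr^2;\ell^2)$.
\end{enumerate}

Let $w_l(s):=2^l(1+2^l|s|)^{-2}$. Then
\begin{equation}\label{w1}
|P_{\le l}f|\ls w_l*_2|f|\ls M_2f
\end{equation}
and
\begin{equation}\label{w2}
w_l(s-h)\le9w_l(s)\quad\text{whenever }|h|\le2^{1-l}.
\end{equation}

\subsection{Vector-valued $L^p(\rr^2)$ estimate for the pieces of
$H_{u,\gamma}$}\label{s31}

The piece of $H_{u,\gamma}$ which translates $x_2$ by about $2^{-l}$ is
$$A_lf(x_1,x_2):=\int_{E(2^lu(x_1))}f(x_1-t,x_2-u(x_1)\gamma(t))\,
\frac{\mathrm{d}t}{t}.$$
By \eqref{w2}, such a translation changes the local quadratic mean
$$N_lf:=\left(w_l*_2|f|^2\right)^{1/2}$$
by a factor of at most $3$. The next lemma allows us to insert $N_l$ into a
square function.

\begin{lemma}\label{ros}
Let $p\in(2,\infty)$ and let $k\ge1$ be an integer. Let $\{g_l\}$ be a finite
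family in $L^p(\rr^2)$ such that $g_l$ has Fourier support in
$\{|\eta|\le2^{l+k+1}\}$. Then
$$\|\{g_l\}\|_{L^p(\ell^2)}\ls\|\{N_lg_l\}\|_{L^p(\ell^2)}
+k\,\Big\|\sup_l|g_l|\Big\|_p.$$
\end{lemma}

\begin{proof}
Call the three norms $X$, $Y$ and $Z$, in this order. The function $|g_l|^2$ has
Fourier support in $\{|\eta|\le2^{l+k+2}\}$. Therefore
$$\sum_l|g_l|^2=\sum_lP_{\le l}\left(|g_l|^2\right)
+\sum_{m=1}^{k+2}\sum_lP_{l+m}\left(|g_l|^2\right).$$
Take $L^{p/2}$ norms. Apply \eqref{w1} to the first sum on the right and, for
each $m$, the dual form of (LP) to the second. With H\"older's inequality, this
gives
$$X^2\ls Y^2+k\,\Big\|\Big(\sum_l|g_l|^4\Big)^{1/2}\Big\|_{p/2}\le Y^2+kXZ.$$
Since $X$ is finite, $X\ls Y+kZ$.
\end{proof}

\begin{proposition}\label{growth}
For every $p\in(1,\infty)\setminus\{2\}$ and every integer $k\ge1$,
\begin{equation}\label{gr}
\|\{A_lP_{\le l+k}f_l\}\|_{L^p(\ell^2)}\ls k\,\|\{f_l\}\|_{L^p(\ell^2)}.
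\end{equation}
\end{proposition}

\begin{proof}
By monotone convergence we may assume that the family $\{f_l\}$ is finite. Write
\begin{equation}\label{form}
A_lf(x_1,x_2)=\int_\rr a_l(x_1,z)f(z,x_2-h(x_1,z))\dd z,
\end{equation}
where $a_l(x_1,z):=\chi_{E(2^lu(x_1))}(x_1-z)/(x_1-z)$ and
$h(x_1,z):=u(x_1)\gamma(x_1-z)$. Let $B_l$ be the operator on $\rr$ with kernel
$|a_l|$; on $\rr^2$ it acts in the first variable. We use only two properties:
\begin{enumerate}
\item[(a)] $|h|\le2^{1-l}$ wherever $a_l\ne0$;
\item[(b)] $\{g_l\}\mapsto\{B_lg_l\}$ is bounded on $L^q(\rr;\ell^2)$ for every
$q\in(1,\infty)$.
\end{enumerate}
The first follows from the definition of $E$, and the second from Lemma
\ref{max} and (FS), with a bound depending only on $q$.

Apply Minkowski's inequality to \eqref{form}, once in $L^p(\mathrm{d}x_2)$ and
once in the weighted $L^2$ norm defining $N_l$. Using (a) and \eqref{w2} in the
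second case, we obtain
\begin{equation}\label{mink}
\|A_lf\|_{L^p(\mathrm{d}x_2)}\le B_l\left(\|f\|_{L^p(\mathrm{d}x_2)}\right)
\qquad\text{and}\qquad N_lA_lf\le3B_lN_lf.
\end{equation}
By the first inequality and (b), the $A_l$ are uniformly bounded on
$L^p(\rr^2)$. They commute with convolutions in $x_2$, so the adjoint of
$A_lP_{\le l+k}$ is $A_l^*P_{\le l+k}$. Now $A_l^*$ is again of the form
\eqref{form}, with $a_l(z,x_1)$ and $-h(z,x_1)$ in place of $a_l(x_1,z)$ and
$h(x_1,z)$. This change preserves (a). It replaces $B_l$ by $B_l^*$, so by
duality it also preserves (b). Hence it suffices to prove \eqref{gr} for $p>2$,
for all operators \eqref{form} satisfying (a) and (b).

Let $p>2$, $F_l:=P_{\le l+k}f_l$ and $g_l:=A_lF_l=P_{\le l+k}A_lf_l$. Lemma
\ref{ros} applies to $\{g_l\}$, and we estimate the two terms it produces.
First,
$$\Big\|\sup_l|g_l|\Big\|_p^p\le\sum_l\|A_lF_l\|_p^p\ls\sum_l\|F_l\|_p^p
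\le\|\{F_l\}\|_{L^p(\ell^2)}^p.$$
Second, let $\omega$ range over the nonnegative functions of norm $1$ in
$L^{(p/2)'}(\rr^2)$. By \eqref{mink}, (b) and \eqref{w1},
\begin{align*}
\|\{N_lg_l\}\|_{L^p(\ell^2)}^2&\ls\|\{N_lF_l\}\|_{L^p(\ell^2)}^2
=\sup_\omega\sum_l\int_{\rr^2}|F_l|^2\,(w_l*_2\omega)\\
&\ls\sup_\omega\int_{\rr^2}\sum_l|F_l|^2\,M_2\omega
\ls\|\{F_l\}\|_{L^p(\ell^2)}^2.
\end{align*}
Finally, $\|\{F_l\}\|_{L^p(\ell^2)}\ls\|\{f_l\}\|_{L^p(\ell^2)}$ by \eqref{w1}
and (FS), and \eqref{gr} follows.
\end{proof}

\subsection{$L^p(\rr^2)$ estimate for $H_{u,\gamma}$}\label{s32}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f$ be a Schwartz function. For fixed $x_1$, once $t$ is paired with $-t$,
the integral defining $H_{u,\gamma}f(x_1,\cdot)$ converges absolutely in
$L^p(\rr)$, because $\gamma(t)=O(|t|)$ near $0$. Thus
$H_{u,\gamma}f(x_1,\cdot)\in L^p(\rr)$ and
$P_lH_{u,\gamma}f=H_{u,\gamma}P_lf$. By \eqref{part} with $a=2^lu(x_1)$,
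$$H_{u,\gamma}P_lf=L_lP_lf+\sum_{k\ge1}A_{l-k}P_lf,$$
where
$$L_lg(x_1,x_2):=\pv\int_{|t|\le r(2^lu(x_1))}g(x_1-t,x_2-u(x_1)\gamma(t))\,
\frac{\mathrm{d}t}{t}.$$
Applying (LP) on each vertical line, we obtain
\begin{equation}\label{split}
\|H_{u,\gamma}f\|_p\ls\|\{L_lP_lf\}\|_{L^p(\ell^2)}
+\sum_{k\ge1}\|\{A_{l-k}P_lf\}_l\|_{L^p(\ell^2)}.
\end{equation}

We begin with the low frequency part. Let $g:=P_lf$, so that $g=P_{\le l+1}g$.
The derivative of the kernel of $P_{\le l+1}$ is $O(2^lw_l)$. By the mean value
theorem, \eqref{w2} and \eqref{w1},
$$|g(z,x_2-h)-g(z,x_2)|\ls2^l|h|\,M_2g(z,x_2)
\quad\text{whenever }|h|\le2^{1-l}.$$
In the integral defining $L_lg$ this applies with $z=x_1-t$ and
$h=u(x_1)\gamma(t)$. Lemma \ref{max} with $a=2^lu(x_1)$ then gives
$$|L_lP_lf|\ls\mathcal H_1^*P_lf+M_1M_2P_lf.$$
By (FS) and (LP), the first term on the right of \eqref{split} is $\ls\|f\|_p$.

For the high frequency part, fix $k\ge1$ and consider the linear operator
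$T_kf:=\{A_{l-k}P_lf\}_l$. After a Fourier transform in $x_2$, $A_{l-k}$ acts
for each $\eta\neq0$ as $S_{v,\lambda}$ in the variable $x_1$, with
$v=-\eta u$ and $\lambda=2^{k-l}|\eta|$. On the Fourier support of $P_lf$ we
have $\lambda\ge2^{k-1}\ge1$. Proposition \ref{decay} and Plancherel's theorem
therefore yield
\begin{equation}\label{two}
\|T_kf\|_{L^2(\ell^2)}\ls2^{-k/4}\Big(\sum_l\|P_lf\|_2^2\Big)^{1/2}
\ls2^{-k/4}\|f\|_2.
\end{equation}
On the other hand, with $j:=l-k$ we have
$A_{l-k}P_lf=A_jP_{\le j+k+1}(P_{j+k}f)$. By Proposition \ref{growth}, applied
with $k+1$ in place of $k$, and by (LP),
\begin{equation}\label{q}
\|T_kf\|_{L^q(\ell^2)}\ls k\,\|f\|_q,
\quad\forall\,q\in(1,\infty)\setminus\{2\}.
\end{equation}
If $p\ne2$, choose $q$ so that $p$ lies strictly between $2$ and $q$, and
interpolate between \eqref{two} and \eqref{q}. For every $p\in(1,\infty)$ we
thus find $\delta=\delta(p)>0$ such that
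$\|T_kf\|_{L^p(\ell^2)}\ls k2^{-\delta k}\|f\|_p$. Summing over $k$ in
\eqref{split} gives $\|H_{u,\gamma}f\|_p\ls\|f\|_p$, which proves Theorem
\ref{t1}.
\end{proof}

\end{document}
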